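\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\C{{\cal C}}
\def\cH{{\cal H}}
\def\cY{{\cal Y}}
\def\g{{\mathfrak g}}
\def\ri{{\mathrm i}}
\def\ev{{\mathrm{ev}}}
\def\Hom{{\mathrm{Hom}}}
\def\1{{\mathbf 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\noi{\noindent}

\begin{document}

\begin{center}
{\Large \bf Stable boundary conditions and defects\\[1mm] of the WZNW model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
We classify the conformal boundary conditions of the WZNW model which carry no relevant boundary operator. We assume unitarity and a discrete spectrum, but no symmetry besides the conformal one. The only solutions are the D-branes located at a point of the group. This is proved for $SU(2)$ and $Sp(N)$ at all levels, for $SU(N)$ at all levels $k\neq 2$, for $Spin(N)$ at all levels $k\neq 2,3$, and for the exceptional groups above an explicit level. A version for products of groups shows that stable defects and junctions are totally reflecting. The main tool is a pair of sum rules with positive kernels, which compare the charge and the energy of a boundary fermion.
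\end{abstract}

\section{Introduction}

The best understood boundaries and defects of the WZNW model are those which respect the current algebra. At the quantum level they are the Cardy branes and the Verlinde lines \cite{Ca,PZ}, and geometrically they are described by conjugacy classes \cite{AS,FSW}. Klim\v c\'\i k \cite{K} showed that the corresponding classical phase spaces are all assembled from conjugacy classes and from the chiral WZNW model by quasi-Hamiltonian fusion.

\medskip

\noi Conformal invariance, however, does not require the currents to be preserved. Many boundaries and defects which break them are known \cite{MMS,QS}. A complete list is available for $SU(2)$ at level one \cite{GRW,CLR}, but for central charge larger than one the problem is not rational and the usual algebraic methods do not apply. The physically most important part of the problem concerns the \emph{stable} boundary conditions, those with no boundary operator of dimension $0<\Delta<1$. They are the candidates for the end point of a boundary renormalization group flow in which nothing is tuned and no symmetry is imposed. In string theory they are the branes without open string tachyons other than the identity.

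\medskip

\noi Collier, Maz\'a\v c and Wang \cite{CMW} studied stable branes with the annulus bootstrap. For the eight level one models based on $SU(2)$, $SU(3)$, $Spin(8)$ and the exceptional groups, they found numerically that a stable brane has the tension and the spectrum of the identity Cardy brane. For $E_8$ at level one they proved this. Numerical bounds for $SU(2)$ at level two were obtained in \cite{MR}, and general relations between arbitrary boundary conditions and topological lines were developed in \cite{GR}. As far as we know, the stable branes have not been determined for any WZNW model of level $k>1$.

\medskip

\noi In this paper we prove that
\be \{\text{stable conformal boundary conditions}\}=\{B_g\ :\ g\in G\},\label{main}\ee
where $B_g$ is the brane located at the point $g$, that is, the translate by $g$ of the identity Cardy brane. Here $G$ may be any finite product of simple groups taken, with their levels $k$, from the following list:
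\be\begin{gathered}
Sp(N),\ N\geq1:\ \text{all }k;\qquad SU(N),\ N\geq3:\ k\neq2;\\
Spin(N),\ N\geq7:\ k\geq4;\qquad G_2:\ k\geq60;\qquad F_4:\ k\geq639;\\
E_6:\ k\geq959;\qquad E_7:\ k\geq3231;\qquad E_8:\ k\geq29850.
\end{gathered}\label{list}\ee
Recall that $SU(2)=Sp(1)$, $Spin(5)=Sp(2)$ and $Spin(6)=SU(4)$. Formula (\ref{main}) also holds for the simple group $Spin(N)$ at level one. Since products are allowed, the folding trick gives the classification of stable defects, interfaces and junctions as well: they all cut the world-sheet. Some restriction on the level is necessary, because (\ref{main}) is false at level two for $E_8$ and for $Spin(N)$ with $N\geq9$. We do not settle $SU(N)$ at level two, $Spin(N)$ at level three, or the remaining finitely many simple models.

\medskip

\noi The idea of the proof is to bring the left and the right chiral halves of the WZNW field separately to the boundary. This gives two multiplets of boundary fields with the same small dimension. We show that stability forces them to span the same space, which is the Dirichlet condition.

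\medskip

\noi For the exceptional groups this follows from a bound on the number of light fields. That bound is of the same type as those of \cite{FHKT}, where four-point functions of defect-changing operators are combined with ratios of $g$-factors. For the classical groups we complete the chiral fields to free fermions, using the conformal embeddings familiar from \cite{AL,Wa}. A fermion which is not reflected into a single fermion then carries more charge than its energy permits. The sum rules expressing this are analytic functionals in the spirit of \cite{Ma,MP}, and their kernels are modelled on the Beurling--Selberg majorants \cite{Va}.

\medskip

\noi The paper is organized as follows. Section 2 states the axioms which we take as the meaning of ``conformal boundary condition''. Section 3 contains the counting argument. We construct the fermions in Section 4, and derive and apply the sum rules in Section 5. Section 6 completes the proof of (\ref{main}), and Section 7 treats defects and exceptions.

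\section{Conformal boundary conditions}

Let $G=\prod_jG_j$ be compact and simply connected, with simple factors $G_j$, Lie algebras $\g_j$ and positive integer levels. Let $\C$ be the unitary modular category of integrable modules of the current algebra \cite{Hu,Gui,Te}. Its objects label the Verlinde lines. We write $M_X$ for the module underlying $X\in\C$, $T\in M_\1$ for the Sugawara vector, and $\cY$ for the canonical intertwining operator from $M_X\otimes M_{X'}$ to $M_{X\otimes X'}$. Associators are suppressed. The evaluation $\ev_X:\bar X\otimes X\to\1$ is the standard one, so that $\ev_X\ev_X^\dagger$ is the quantum dimension $d_X$. For simple $X$, the subspace of lowest conformal weight $h_X$ is denoted by $X^0\subset M_X$.

\medskip

\noi We describe a boundary condition $B$ by the spaces $H_X$ of boundary fields on which the line $X$ ends. Equivalently, $H_X$ is the space of open strings between $B$ and the fusion of $B$ with $X$ (cf. \cite{GW,CMW}). The ordinary boundary operators form $H_\1$. We use only the following standard properties of the disc correlators, written in the language of open-string vertex algebras \cite{HK}.

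\begin{enumerate}

\item \emph{Spectrum.} $X\mapsto H_X$ is a linear $*$-functor from $\C$ to inner product spaces with a unitary action of $L_0,L_{\pm1}$. The operator $L_0$ is diagonalizable and non-negative, with finitely many eigenvalues below any bound, counted with multiplicity. Its kernel in $H_\1$ is spanned by a unit vector $\Omega$.

\item \emph{Operator products.} For $\xi\in H_X$ and $x>0$ there is a vertex operator $Y(\xi,x)$ from $H_{X'}$ to the algebraic completion of $H_{X\otimes X'}$, natural in $X$ and $X'$. It is M\"obius covariant, and
$$Y(\Omega,x)=1,\qquad Y(\xi,x)\Omega=e^{xL_{-1}}\xi,\qquad Y(L_{-1}\xi,x)=\partial_xY(\xi,x),$$
\be Y(\xi,x)Y(\eta,y)=Y\bigl(Y(\xi,x-y)\eta,y\bigr).\label{ope}\ee
The matrix elements of the two sides of (\ref{ope}) converge absolutely for $x>y>0$ and for $y>x-y>0$, respectively.

\item \emph{Reflection positivity.} There is an antiunitary involution $\xi\mapsto\xi^*$ between the quasi-primaries of weight $h$ in $H_X$ and in $H_{\bar X}$, with
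\be \la\zeta,Y(\xi,x)\eta\ra=x^{-2h}\la H(\ev_X\otimes1)Y(\xi^*,1/x)\zeta,\eta\ra.\label{adj}\ee

\item \emph{Crossing.} Consider the correlator of four quasi-primaries of equal weight placed at $\infty,1,x,0$, whose lines are joined by $\alpha\in\Hom(X_1\otimes\dots\otimes X_4,\1)$. If $\alpha'$ is the cyclic rotation of $\alpha$, then
\be \la\xi_1\xi_2\xi_3\xi_4\ra_\alpha(x)=\la\xi_4\xi_1\xi_2\xi_3\ra_{\alpha'}(1-x).\label{cyc}\ee

\item \emph{Chiral fields.} The boundary values of the holomorphic and antiholomorphic fields at the end of the line $X$ define natural isometries $\iota,\bar\iota:M_X\to H_X$. Both preserve $\Omega$, $L_0$, $L_{\pm1}$ and $*$, and carry $\cY$ to $Y$. Conformal invariance reads
$$Y(\iota T,x)=Y(\bar\iota T,x)=\sum_{n\in\mathbb Z}L_nx^{-n-2}.$$

\item \emph{Holomorphy.} Let $v\in M_X$ and $\xi\in H_{X'}$, with $X=\1$ or $X'=\1$. The matrix elements of $Y(\iota v,z)Y(\xi,x)$ continue from $z>x$ to a neighbourhood of the closed upper half-plane with $0$ and $x$ removed. For $0<z<x$ they become those of $Y(\xi,x)Y(\iota v,z)$. The same holds for $\bar\iota$ and the lower half-plane.

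\end{enumerate}

\noi {\bf Definition}: {\it A conformal boundary condition is a system $B=(H,Y,\iota,\bar\iota)$ with the properties 1--6. Its gap $\Delta_B$ is the least positive eigenvalue of $L_0$ in $H_\1$. It is stable if $\Delta_B\geq1$.}

\medskip

\noi No gluing condition for the currents is imposed, and the spaces $H_X$ need not be modules of the current algebra. The point-like brane $B_g$ is given by $H=M$, $Y=\cY$, $\iota={\rm id}$ and $\bar\iota=g$. Its boundary spectrum is the vacuum module, so it is stable. The Cardy brane with label $\mu$ has $H_X=M_{\bar\mu\otimes X\otimes\mu}$, and $\iota,\bar\iota$ are obtained by passing $X$ over and under the line $\mu$.

\medskip

\noi For each factor $G_j$, let $V_j\in\C$ be the simple object which is trivial for the other factors and for which $V_j^0$ is the defining representation of $G_j$. By this we mean the vector representation for $Spin(N)$, and the representation of dimension $7$, $26$, $27$, $56$, $248$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$. We say that $B$ is \emph{Dirichlet for $G_j$} if
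\be \iota(V_j^0)=\bar\iota(V_j^0).\label{dir}\ee
Throughout, $P_\Delta$ is the projection onto conformal weight $\Delta$, and we identify $\bigoplus_j\g_j^{\mathbb C}$ with the weight one subspace of $M_\1$.

\medskip

\noi {\bf Lemma 1}: {\it If $B$ is Dirichlet for $G_j$, then $\iota(\g_j^{\mathbb C})=\bar\iota(\g_j^{\mathbb C})$ and $\iota T_j=\bar\iota T_j$, where $T_j$ is the Sugawara vector of $G_j$.}

\begin{proof}
Let $v,v'\in V_j^0$. By (\ref{adj}) and the Ward identity, the inner product of a current $J$ with $P_1M(\ev)\cY(v^*,1)v'$ is $-\la J_0v,v'\ra$. These vectors therefore span $\g_j^{\mathbb C}$. Further, $T_j$ is a fixed multiple of $\sum_aP_2\cY(J_a^*,1)J_a$, where $J_a$ is any orthonormal basis of $\g_j^{\mathbb C}$. Both constructions commute with $\iota$ and with $\bar\iota$.
\end{proof}

\section{Counting of light boundary fields}

Fix a factor $G_j$ and put $V=V_j$, $h=h_V$, $d=d_V$ and $m=\dim V^0$. Since $d$ is the character of $V^0$ at a non-central element of $G_j$, we have $d<m$.

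\medskip

\noi {\bf Theorem 1}: {\it Let $r$ be the dimension of the space of quasi-primaries of weight $h$ in $H_V$. Then
\be r(\Delta_B-4h)\leq d\,\Delta_B.\label{count}\ee
In particular, if $B$ is not Dirichlet for $G_j$, then $\Delta_B<4h(m+1)$.}

\begin{proof}
We may assume that $\Delta_B>4h$. Choose an orthonormal basis $\xi_1,\dots,\xi_r$ of these quasi-primaries and put
$$\Phi(x)=\sum_{a,b}\la\xi_b^*\xi_a\xi_a^*\xi_b\ra_{\ev\otimes\ev}(x).$$
By (\ref{adj}), the vacuum component of $H(\ev)Y(\xi_a^*,1)\xi_b$ is $\delta_{ab}\Omega$, and
\be \Phi(x)=\sum_{\Delta,a,b}x^{\Delta-2h}\bigl\|P_\Delta H(\ev)Y(\xi_a^*,1)\xi_b\bigr\|^2=x^{-2h}\bigl(r+A(x)\bigr).\label{sch}\ee
The series $A$ has non-negative coefficients and exponents at least $\Delta_B$. Hence $xA'(x)\geq\Delta_BA(x)$.

\medskip

\noi The rotation of $\ev\otimes\ev$ is the nested evaluation $\ev_{\bar V}(1\otimes\ev_V\otimes1)$. So (\ref{cyc}) and (\ref{adj}) give
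\be \Phi(x)=\sum_\Delta(1-x)^{\Delta-2h}\|P_\Delta\Theta\|^2,\qquad\Theta=\sum_aY(\xi_a,1)\xi_a^*.\label{tch}\ee
We have $H(\ev_{\bar V})P_0\Theta=r\Omega$, and $\ev_{\bar V}$ has norm $\sqrt d$. Thus $\|P_0\Theta\|^2\geq r^2/d$.

\medskip

\noi It follows that $\bigl((1-x)/x\bigr)^{2h}(r+A(x))$ is non-increasing and at least $r^2/d$. At $x=1/2$ these two facts give
$$2\Delta_BA\leq A'\leq8h(r+A),\qquad r^2/d\leq r+A.$$
The first inequality is equivalent to $(\Delta_B-4h)(r+A)\leq\Delta_Br$, and the second then gives (\ref{count}). If (\ref{dir}) fails, then $r\geq m+1$, and (\ref{count}) with $d<m$ gives the last assertion.
\end{proof}

\noi {\bf Corollary}: {\it A stable boundary condition is Dirichlet for every exceptional factor whose level is in the list (\ref{list}).}

\begin{proof}
For $G_2,F_4,E_6,E_7,E_8$ the weight $h$ equals, respectively,
$$\frac2{k+4},\qquad\frac6{k+9},\qquad\frac{26}{3(k+12)},\qquad\frac{57}{4(k+18)},\qquad\frac{30}{k+30}.$$
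The levels in (\ref{list}) are those for which $4h(m+1)\leq1$.
\end{proof}

\section{Fermionic extension of a boundary condition}

For a classical group, Theorem 1 would require a level of order $N^2$. We now prepare an argument which does not depend on $N$. To a classical factor $G_j$ of level $k$ we attach a group $K_j$, its defining representation $U_j$, the Frobenius--Schur indicator $\epsilon$ of $U_j$, and a representation $W_j$ of $G_j\times K_j$:
\be\begin{array}{c|c|c|c|c}
G_j&K_j&n=\dim U_j&\epsilon&W_j\\ \hline
Sp(N)&Sp(k)&2k&-1&V_j^0\otimes U_j\\
SU(N)&U(k)&k&0&(V_j^0\otimes U_j)\oplus\overline{V_j^0\otimes U_j}\\
Spin(N)&O(k)&k&1&V_j^0\otimes U_j
\end{array}\label{tab}\ee
Put $K=\prod K_j$ and $W=\bigoplus W_j$. The space $W$ has an invariant complex conjugation $w\mapsto\bar w$ and the symmetric form $(w,w')=\la\bar w,w'\ra$.

\medskip

\noi Let $F$ be the tensor product of the Neveu--Schwarz Fock space of free fermions with values in $W$ and the vacuum module of the exceptional factors. We denote its vertex operator by $Y_F$ and identify $W$ with its subspace of weight $1/2$. It contains the current algebra of $G$ at the given levels and the commuting current algebra of $K$, and the embedding of their product is conformal \cite{GNO}. Consequently
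\be\begin{gathered} F=\bigoplus_\lambda M_\lambda\otimes R_\lambda,\\
Y_F(v\otimes u,x)(v'\otimes u')=\sum_{\nu,\alpha}M(\alpha)\cY(v,x)v'\otimes Z_\alpha(u,x)u'.\end{gathered}\label{dec}\ee
Here $\lambda,\mu,\nu$ are simple objects of $\C$, $v\in M_\lambda$, $v'\in M_\mu$, and $\alpha$ runs over a basis of $\Hom(\lambda\otimes\mu,\nu)$. The $R_\lambda$ are unitary modules of the currents of $K$, and the $Z_\alpha$ are their intertwining operators. In particular, products and iterates of the $Z_\alpha$ converge absolutely in the same regions as in (\ref{ope}).

\medskip

\noi {\bf Theorem 2}: {\it Let $B$ be a conformal boundary condition and put $\cH=\bigoplus_\lambda H_\lambda\otimes R_\lambda$. There are M\"obius covariant, $K$-equivariant vertex operators $Y_\cH(a,x)$ on $\cH$, for $a\in F$, such that $Y_\cH(a,x)\Omega=e^{xL_{-1}}(\iota\otimes1)a$, $Y_\cH(L_{-1}a,x)=\partial_xY_\cH(a,x)$ and
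\be Y_\cH(a,x)Y_\cH(b,y)=Y_\cH\bigl(Y_F(a,x-y)b,y\bigr),\label{fope}\ee
with convergence as in (\ref{ope}). The fields $\psi(w,x)=Y_\cH(w,x)$, $w\in W$, satisfy
\be \psi(w,x)^\dagger=x^{-1}\psi(\bar w,1/x).\label{fadj}\ee
A vector $a\in M_\1$ acts as $Y(\iota a,x)\otimes1$. A vector $a\in R_\1$ acts only on the factors $R_\lambda$, in the same way as in $F$.}

\begin{proof}
Define
$$Y_\cH(v\otimes u,x)(\xi\otimes u')=\sum_{\nu,\alpha}H(\alpha)Y(\iota v,x)\xi\otimes Z_\alpha(u,x)u'.$$
Only (\ref{fope}) and (\ref{fadj}) need an argument. In $F$, a matrix element of the difference between the product and the iterate of two vertex operators has the form
\be \sum_\beta\la v_0,M(\beta)\cY(v_1,x)\cY(v_2,y)v_3\ra\ \bigl(Z_\beta^{\rm product}-Z_\beta^{\rm iterate}\bigr).\label{blocks}\ee
Here $\beta$ runs over a basis of $\Hom(\lambda_1\otimes\lambda_2\otimes\lambda_3,\lambda_0)$, and the second factors do not depend on the $v_i$. The expression (\ref{blocks}) vanishes. At fixed $x,y$, the first factors are linearly independent as forms in the $v_i$, so each second factor vanishes.

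\medskip

\noi By naturality and (\ref{ope}), the corresponding difference in $\cH$ is again (\ref{blocks}), with the first factors replaced by $\la\xi_0,H(\beta)Y(\iota v_1,x)Y(\iota v_2,y)\xi_3\ra$. This proves (\ref{fope}).

\medskip

\noi For (\ref{fadj}), take $w=v\otimes u$, so that $\bar w=v^*\otimes u^*$ for some $u^*$. Use (\ref{adj}) to express the matrix elements of $\cY(v^*,1/x)$ through those of $\cY(v,x)$. The identity (\ref{fadj}) in $F$ becomes a linear relation between the independent forms $\la v_0,M(\alpha)\cY(v,x)v_1\ra$, so its coefficients vanish. The same rewriting in $\cH$ produces the same coefficients.
\end{proof}

\noi The fields $\psi(w,x)$ have the operator products of free fermions, but their expansions may contain arbitrary real powers of $x$. The next lemma is what remains of the anticommutation relations. Write $\psi(w)=\psi(w,1)$. For quasi-primaries $\chi,\chi'\in\cH$ of weight $1/2$ and for $t>0$, put
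\be\begin{aligned} f[w,\chi;w',\chi'](t)&=\la\chi,\psi(\bar w,e^{t/2})\psi(w',e^{-t/2})\chi'\ra\\
&=\sum_\Delta e^{-(\Delta-\frac12)t}\la P_\Delta\psi(w)\chi,P_\Delta\psi(w')\chi'\ra.\end{aligned}\label{fdef}\ee

\noi {\bf Lemma 2}: {\it The function (\ref{fdef}) continues to the strip $|{\rm Im}\,t|<2\pi$. It is holomorphic there except for at most a simple pole at $t=0$, and}
\be f[w,\chi;w',\chi'](-t)=-f[\bar w',\chi;\bar w,\chi'](t).\label{cross}\ee

\begin{proof}
By (\ref{fope}), for small $t>0$ the function equals
$$\la\chi,Y_\cH\bigl(Y_F(\bar w,2\sinh\tfrac t2)w',e^{-t/2}\bigr)\chi'\ra.$$
This expansion converges in a punctured disc around $t=0$ and has at most a simple pole. The skew-symmetry $Y_F(\bar w,z)w'=-e^{zL_{-1}}Y_F(w',-z)\bar w$ gives (\ref{cross}) in that disc.

\medskip

\noi Let $O_\Delta$ and $O'_\Delta$ be the quasi-primary components of weight $\Delta$ of $\psi(w)\chi$ and $\psi(w')\chi'$. Summing the M\"obius descendants in (\ref{fdef}) gives $e^{t/2}\sum_\Delta\la O_\Delta,O'_\Delta\ra b_\Delta(e^{-t})$, where, as in \cite{HR},
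$$b_\Delta(x)=x^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;x)=(4\rho)^\Delta\,{}_2F_1(\tfrac12,\Delta;\Delta+\tfrac12;\rho^2),\qquad\rho=\frac x{(1+\sqrt{1-x})^2}.$$
For $w=w'$ and $\chi=\chi'$ this is a series in $\rho$ with non-negative coefficients which converges for $0<\rho<1$. By the Cauchy--Schwarz inequality, the series in the general case converges absolutely for $|\rho|<1$.

\medskip

\noi On the strip with the half-line $t\leq0$ removed we have $e^{-t}\notin[1,\infty)$. There $|\rho|<1$, and $\log\rho=-t-2\log(1+\sqrt{1-e^{-t}})$ is holomorphic. So the function is holomorphic on this slit strip, and (\ref{cross}) continues it across the negative half-line.
\end{proof}

\section{Sum rules for charge and energy}

Put $s(t)=t/(2\sinh\frac t2)$ and introduce three kernels
\be \kappa_0(t)=-s'(t),\qquad\kappa_+(t)=e^{t/2}-s(t),\qquad\kappa_-(t)=s(t)-e^{-t/2}.\ee
For $t>0$ they satisfy
\be \kappa_+(t)>0,\qquad0<\kappa_-(t)<6\kappa_0(t).\label{ker}\ee
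The positivity follows from $e^{-t/2}<s(t)<1$. For the last inequality we compute
$$e^{t/2}(e^t-1)^2(6\kappa_0-\kappa_-)=e^{2t}(2t-5)+4e^t(t+1)+1=\sum_{l\geq4}\bigl(2^l(l-5)+4l+4\bigr)\frac{t^l}{l!},$$
and all the coefficients on the right are positive.

\medskip

\noi {\bf Theorem 3}: {\it Consider two series
$$f(t)=\sum_\Delta p(\Delta)e^{-(\Delta-\frac12)t},\qquad\tilde f(t)=\sum_\Delta\tilde p(\Delta)e^{-(\Delta-\frac12)t},$$
where the $\Delta$ are positive and finitely many lie below any bound. Assume that $\sum(|p|+|\tilde p|)e^{-\Delta t}=O(1/t)$ as $t\to0^+$. Assume also that there are a constant $c$ and a function $D$, holomorphic for $|{\rm Im}\,t|<2\pi$, such that
\be \frac c{2\sinh\frac t2}+D(t)=\begin{cases}f(t),&t>0,\\-\tilde f(-t),&t<0.\end{cases}\label{Ddef}\ee
Let $\delta$ and $\tilde\delta$ be obtained from $f$ and $\tilde f$ by inserting the factor $\sin^2\pi\Delta$ in each term. Then
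\be \pi^2D'(0)=\int_0^\infty\kappa_0\,(\delta+\tilde\delta)\,dt.\label{energy}\ee
If moreover $p(\Delta)=0$ for $\Delta<1$, then}
\be -\pi^2D(0)=\int_0^\infty(\kappa_+\delta+\kappa_-\tilde\delta)\,dt.\label{charge}\ee

\begin{proof}
Formula (\ref{Ddef}) extends $D$ to the two half-planes ${\rm Re}\,t\neq0$. For real $t$,
\be 2D(t)+D(t+2\pi\ri)+D(t-2\pi\ri)=\begin{cases}4\delta(t),&t>0,\\-4\tilde\delta(-t),&t<0.\end{cases}\label{disc}\ee

\noi We first show that $(t\mp2\pi\ri)D(t)$ is bounded in the strip near $\pm2\pi\ri$. By assumption $|D(t)|\leq C/|{\rm Re}\,t|$ near these points. Let $t=u+\ri(2\pi-v)$ with $v>0$. The claim is immediate if $|u|\geq v/4$. Otherwise, take the disc with centre $t_0=\ri(2\pi-v)$ and radius $r=v/2$. On its boundary we have $|r^2+(z-t_0)^2|=2r|{\rm Re}\,z|$. The maximum principle for $(r^2+(z-t_0)^2)D(z)$ gives $|D(t)|\leq4C/v$, as required. The point $-2\pi\ri$ is treated in the same way.

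\medskip

\noi Let $\kappa$ be one of the meromorphic functions $\kappa_0,\kappa_+$. Its poles lie in $2\pi\ri\mathbb Z\setminus\{0\}$, and
\be \kappa(0)=0,\qquad\kappa(t+2\pi\ri)+2\kappa(t)+\kappa(t-2\pi\ri)=0.\label{rec}\ee
Multiply (\ref{disc}) by $\kappa(t)$ and integrate over $[-L,L]$. The two shifted terms are integrals of $\kappa(t\mp2\pi\ri)D(t)$ along ${\rm Im}\,t=\pm2\pi$. These integrands are bounded near $\pm2\pi\ri$. We may therefore move the two contours to the real axis, passing respectively above and below the origin. By (\ref{rec}), all that remains is
\be 2\pi\ri\ {\rm Res}_{t=0}\ \kappa(t+2\pi\ri)D(t)\label{res}\ee
and the integrals over four vertical segments at ${\rm Re}\,t=\pm L$.

\medskip

\noi On these segments $D=O(e^{(\frac12-\varepsilon)L})$ for some $\varepsilon>0$. The kernel is $O(Le^{-L/2})$, except for $\kappa_+$ at ${\rm Re}\,t=L$. In that case the additional hypothesis gives $D(t)=(p(1)-c)e^{-t/2}+o(e^{-L/2})$. Both integrands then tend uniformly to the constant $c-p(1)$, and the two segments have opposite orientations. So in all cases the total contribution of the segments tends to zero as $L\to\infty$.

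\medskip

\noi Finally, near $t=0$,
$$\kappa_0(t+2\pi\ri)=-\frac{2\pi\ri}{t^2}+O(1),\qquad\kappa_+(t+2\pi\ri)=\frac{2\pi\ri}t+O(1).$$
Thus (\ref{res}) equals $4\pi^2D'(0)$ and $-4\pi^2D(0)$, respectively. Since $\kappa_0$ is odd and $\kappa_+(-t)=-\kappa_-(t)$, we obtain (\ref{energy}) and (\ref{charge}).
\end{proof}

\noi We come to the central step of the paper.

\medskip

\noi {\bf Theorem 4}: {\it Suppose that all factors of $G$ are in the list (\ref{list}), or that $G=Spin(N)$ at level one. Then a stable boundary condition is Dirichlet for every classical factor.}

\begin{proof}
Suppose that (\ref{dir}) fails for a classical factor, and let $V,U,n,\epsilon$ be the data (\ref{tab}) of that factor. Choose a unit vector
$$\chi\in\iota(V^0)+\bar\iota(V^0),\qquad\chi\perp\iota(V^0).$$
Let $v_i$ and $u_a$ be orthonormal bases of $V^0$ and of $U\subset R_V$, and put
$$w_{ia}=v_i\otimes u_a\in W,\qquad\chi_a=\chi\otimes u_a\in\cH.$$
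The $\chi_a$ are $n$ orthonormal quasi-primaries of weight $1/2$.

\medskip

\noi \emph{Step 1: the spectrum.} We claim that
\be P_0\psi(w)\chi_a=0\quad(w\in W),\qquad P_\Delta\sum_a\psi(\bar w_{ia})\chi_a=0\quad(\Delta<1).\label{gap}\ee
All these vectors lie in $\bigoplus H_\lambda\otimes R_\lambda^{\rm even}$, where $\lambda$ is a summand of $V_j\otimes V$ or of $\bar V_j\otimes V$ for a classical factor $G_j$. Every such $\lambda\neq\1$ has $0<h_\lambda<1$. For two different factors this holds because $h_{V_j}<1/2$. Within one factor the possible weights are
$$\begin{array}{ll}
Sp(N):&\dfrac N{N+k+1},\quad\dfrac{N+1}{N+k+1};\\[3mm]
SU(N):&\dfrac N{N+k},\quad\dfrac{N^2\pm N-2}{N(N+k)};\\[3mm]
Spin(N),\ k\geq4:&\dfrac{N-2}{N+k-2},\quad\dfrac N{N+k-2}.
\end{array}$$
For $Spin(N)$ at level one, $V\otimes V=\1$.

\medskip

\noi The even part of $F$ has integer weights, and only the vacuum has weight zero. So for $\lambda\neq\1$ the weights of $R_\lambda^{\rm even}$ are at least $1-h_\lambda>0$. The weight one subspace of $F$ is the sum of $\Lambda^2W$ and of the currents of the exceptional factors. Its $K$-invariant vectors are the currents of $G$ and of the centres of the groups $U(k)$, and all of them lie in $M_\1\otimes R_\1$. So for $\lambda\neq\1$ the $K$-invariant vectors of $R_\lambda^{\rm even}$ have weights at least $2-h_\lambda>1$. The second vector in (\ref{gap}) is $K$-invariant. This proves (\ref{gap}) for the components with $\lambda\neq\1$.

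\medskip

\noi By stability, the only vectors of weight less than one in $H_\1\otimes R_\1^{\rm even}$ are the multiples of the vacuum. By (\ref{fadj}),
$$\la\Omega,\psi(w)\chi_a\ra=\la(\iota\otimes1)\bar w,\chi_a\ra=0.$$
This completes the proof of (\ref{gap}).

\medskip

\noi \emph{Step 2: three correlators.} Let $w_A$ be an orthonormal basis of $W$. Define
$$\begin{aligned}
f_0&=\sum_{A,a}f[w_A,\chi_a;w_A,\chi_a],\\
f_+&=\sum_{i,a,b}f[\bar w_{ia},\chi_a;\bar w_{ib},\chi_b],\qquad f_-=\sum_{i,a,b}f[w_{ib},\chi_a;w_{ia},\chi_b].
\end{aligned}$$
Let $p_0,p_\pm$ be their coefficients, and let $\delta_0,\delta_\pm$ be the series with $\sin^2\pi\Delta$ inserted. Both $p_0$ and $p_+$ are sums of squared norms, and $p_-$ is real. The Cauchy--Schwarz inequality gives
\be 0\leq p_+\leq np_0,\qquad|p_-|\leq p_0.\label{cs}\ee
By Lemma 2 we have $f_0(-t)=-f_0(t)$, $f_+(-t)=-f_-(t)$ and $f_0(t)=O(1/t)$. Together with (\ref{gap}) and (\ref{cs}), this shows that (\ref{energy}) applies to the pair $(f_0,f_0)$ and (\ref{charge}) to the pair $(f_+,f_-)$. Denote the corresponding regular parts by $D_0$ and $D_+$.

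\medskip

\noi \emph{Step 3: the energy.} Let $T_W$ be the conformal vector of the fermions. Then
$$\sum_AY_F(\bar w_A,z)w_A=z^{-1}(\dim W)\,\Omega+2zT_W+O(z^2),$$
so $D_0'(0)=2\sum_a\la\chi_a,Y_\cH(T_W,1)\chi_a\ra$.

\medskip

\noi The conformal vector of $F$ is the sum of $T_W$ and of the vectors $T_j$ of the exceptional factors. Its zero mode on $\cH$ is $L_0$, by Theorem 2 and property 5. For an exceptional factor we have $\iota T_j=\bar\iota T_j$, by Lemma 1 and the Corollary of Theorem 1. Since $V$ is trivial for that factor, $Y(\iota T_j,x)$ is regular at $x=0$ on $\iota(V^0)$ and on $\bar\iota(V^0)$, hence on $\chi$. It follows that $\la\chi_a,Y_\cH(T_W,1)\chi_a\ra=1/2$ and $D_0'(0)=n$. Formula (\ref{energy}) becomes
\be \int_0^\infty\kappa_0\delta_0\,dt=\frac{\pi^2n}2.\label{E}\ee

\noi \emph{Step 4: the charge.} The operator product expansion gives
$$D_+(0)=\sum_{a,b}\la\chi_a,Y_\cH(J_{ab},1)\chi_b\ra,\qquad J_{ab}=\sum_i:\!w_{ia}\bar w_{ib}\!:.$$
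The $J_{ab}$ are currents of $K$, so they act only on the factors $R_\lambda$. We may therefore replace $\chi_a$ by $w_{1a}$ and compute in $F$. The zero mode of $:\!ww'\!:$ sends $w''\in W$ to $(w',w'')w-(w,w'')w'$. Hence
$$D_+(0)=n^2-\sum_{i,a,b}(w_{ia},w_{1b})\overline{(w_{ib},w_{1a})}=n^2-\epsilon n.$$
The last equality holds because the form $(\,,)$ on $V^0\otimes U$ is the product of two symplectic forms, zero, or the product of two orthogonal forms in the three cases of (\ref{tab}). Formula (\ref{charge}) becomes
\be \pi^2n(n-\epsilon)=-\int_0^\infty(\kappa_+\delta_++\kappa_-\delta_-)\,dt.\label{Q}\ee

\noi \emph{Step 5: comparison.} By (\ref{cs}) we have $\delta_+\geq0$ and $-\delta_-\leq\delta_0$. By (\ref{E}), the non-negative function $\delta_0$ is not identically zero. Therefore (\ref{ker}), (\ref{E}) and (\ref{Q}) give
$$\pi^2n(n-\epsilon)\leq\int_0^\infty\kappa_-\delta_0\,dt<6\int_0^\infty\kappa_0\delta_0\,dt=3\pi^2n,$$
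that is,
\be n-\epsilon<3.\label{three}\ee
But $n-\epsilon$ equals $2k+1$ for $Sp(N)$, $k$ for $SU(N)$ and $k-1$ for $Spin(N)$. This is a contradiction in all our cases except $SU(N)$ and $Spin(N)$ at level one.

\medskip

\noi In those two cases $n=1$, so $p_-$ is also a sum of squared norms. For $SU(N)$, the left side of (\ref{Q}) is then positive and the right side is not. For $G=Spin(N)$ we have $\delta_+=\delta_-=\delta_0$, and the left side of (\ref{Q}) is zero. So $\delta_0=0$, which contradicts (\ref{E}).
\end{proof}

\section{Point-like branes and the proof of formula (\ref{main})}

It remains to show that the Dirichlet condition determines the whole boundary theory. From here on the problem is a rational one.

\medskip

\noi {\bf Theorem 5}: {\it Let $B$ be Dirichlet for all factors of $G$. Suppose either that the exceptional factors and the factors $Spin(N)$, $N\geq7$, have levels at least three, or that $G=Spin(N)$ at level one and $B$ is stable. Then $B$ is isomorphic to $B_g$ for a unique $g\in G$.}

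\begin{proof}
We start with an observation. Let $\phi\in\iota(M_X)\cap\bar\iota(M_X)$ and $\xi\in H_{X'}$, where $X=\1$ or $X'=\1$. The function
$$\la\zeta,Y(\phi,z)Y(\xi,x)\Omega\ra=\la\zeta,e^{xL_{-1}}Y(\phi,z-x)\xi\ra$$
is a finite sum of powers of $z-x$. By property 6, its continuations above and below $x$ agree. Hence
\be Y(\phi,z)\xi\quad\text{contains only integer powers of }z.\label{int}\ee

\noi By Lemma 1, this applies to all currents. By property 6, a matrix element of $Y(\iota J,z)Y(\xi,x)$ is then a single-valued function of $z\in\mathbb C\setminus\{0,x\}$, whose pole at $x$ is given by (\ref{ope}). The residue theorem shows that the modes of the currents obey the affine commutation relations and that $Y$ obeys the Ward identities. By properties 1, 3 and 5, $H_X$ is a unitary module with the Sugawara grading and finite-dimensional weight spaces. So it is an object of $\C$, and $Y$ is an intertwining operator.

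\medskip

\noi The operators $Y(\iota v,x)$ thus define morphisms $X\otimes H_{X'}\to H_{X\otimes X'}$ which are natural, unital and associative. They make $H$ a lax module functor. Over a rigid category the structure morphisms of such a functor are invertible \cite[Lemma 2.10]{DSS}. With $A=H_\1$ we obtain
\be H_X\cong X\otimes A,\qquad Y(\iota v,z)\xi=\cY(v,z)\xi\quad(\xi\in A).\label{ind}\ee
Suppose that $X$ is simple and $\iota(X^0)=\bar\iota(X^0)$. By (\ref{int}), (\ref{ind}) and the Ward identities, $\cY(v,z)\xi$ is single-valued for all $v\in M_X$ and $\xi\in A$. This means that the double braiding of $X$ with $A$ is trivial. In particular, $A$ centralizes all the $V_j$.

\medskip

\noi The object $V_j$ generates the whole category of $G_j$, except for $Spin(N)$, where it generates the index two subcategory of tensor representations. This follows from the Pieri rule for $SU(N)$ and $Sp(N)$, and from the classification of fusion subcategories \cite{Sa} in the other cases. In a modular category, the dimension of the centralizer of a subcategory is the index of that subcategory \cite{Mu}. So each simple summand of $A$ is a product of the simple currents $k\Lambda_1$ of the factors $Spin(N)$. By property 1, the unit object occurs exactly once.

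\medskip

\noi The simple current $k\Lambda_1$ has weight $k/2$, so at level one it is excluded by stability. In the other case, let $S$ be a fundamental spinor of a factor $Spin(N)$. Fusion with the simple current of that factor raises the weight of $S$ by $(k-1)/2>0$, and fusion with that of another factor raises it as well. By (\ref{ind}), the subspace of weight $h_S$ in $H_S$ is then exactly $\iota(S^0)$. Hence $\bar\iota(S^0)=\iota(S^0)$, and $A$ centralizes $S$. But the double braiding of $k\Lambda_1$ with $S$ is $-1$. We conclude that $A=\1$.

\medskip

\noi Thus $\iota$ is bijective, and so is the graded isometry $\bar\iota$. The map $\gamma=\iota^{-1}\bar\iota$ restricts to an automorphism of each $\g_j$, which it implements on every $M_\lambda$. A non-trivial diagram automorphism moves some weight of level one, so these automorphisms are inner. After composition with an element of $G$, the map $\gamma$ therefore acts on each $M_\lambda$ by a scalar, and the scalars are compatible with fusion.

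\medskip

\noi In a modular category, the number of such systems of scalars equals the number of simple currents \cite{GN}. Except for $E_8$ at level two, this number is the order of the centre of $G$ \cite{Fu}. The centre acts faithfully on $\bigoplus M_\lambda$, so it accounts for all of them. Hence $\gamma$ is the action of a unique $g\in G$.
\end{proof}

\noi {\bf Theorem 6}: {\it Let $G$ be a finite product of simple groups with levels in the list (\ref{list}), or let $G=Spin(N)$ at level one. A conformal boundary condition of the WZNW model on $G$ is stable if and only if it is isomorphic to a point-like brane $B_g$.}

\begin{proof}
We have seen that $B_g$ is stable. Conversely, a stable boundary condition is Dirichlet for the exceptional factors by the Corollary of Theorem 1, and for the classical factors by Theorem 4. Theorem 5 then applies.
\end{proof}

\section{Stability of defects}

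We finish with some consequences of Theorem 6 and with its limits.

\begin{enumerate}

\item {\it Boundary WZNW model.}

In the range of Theorem 6, a stable brane automatically preserves a full copy of the current algebra. Its open string spectrum is the vacuum module, and its $g$-factor is $\sqrt{S_{00}}$, that of the identity Cardy brane. For $SU(2)$, $SU(3)$ and $Spin(8)$ at level one, this proves what was found numerically in \cite{CMW}.

\item {\it Defects and interfaces.}

By the folding trick, a conformal interface between the models on $G$ and $G'$ is a conformal boundary condition of the model on $G\times G'$. The defect operators become the boundary operators. Suppose that all factors are in the list (\ref{list}). Then the stable interfaces are exactly the branes $B_{(g,g')}=B_g\otimes B_{g'}$. So every conformal defect which transmits any energy carries a relevant operator, whatever its symmetry. This is a non-abelian and non-perturbative counterpart of the cutting of a repulsive quantum wire by an impurity \cite{KF}. See \cite{PW} for the factorization of defects obtained from the trivial one by a pinning field.

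\item {\it Junctions.}

A junction of several WZNW models is a boundary condition for the product of their groups, the permutation branes being the simplest examples. If all factors are in the list (\ref{list}), then at a stable junction each model ends separately on a point-like brane.

\item {\it Large level.}

Let $G$ be any simple group and let $k\geq3$. By Theorems 1 and 5, every conformal boundary condition other than the $B_g$ satisfies
$$\Delta_B<4h_V(\dim V^0+1)=O(1/k).$$
For $SU(2)$ this reads $\Delta_B<9/(k+2)$. The order in $k$ is optimal, since the two-dimensional Cardy branes have $\Delta_B=2/(k+2)$.

\item {\it Exceptions.}

For $Spin(N)$ at level two with $N\geq9$, the Cardy brane labelled by the adjoint representation has the spectrum $\Lambda^2\otimes\Lambda^2=\1\oplus S^2_0\oplus\Lambda^4$. The weights are $0$, $1$ and $2(N-4)/N$. This brane is therefore stable but not point-like, which is consistent with (\ref{three}). The same happens for $E_8$ at level two, where ${\bf248}\otimes{\bf248}=\1\oplus{\bf3875}$ has the weights $0$ and $3/2$. For $SU(N)$ at level two and $Spin(N)$ at level three we have $n-\epsilon=2$, so our sum rules give no contradiction. We know of no counterexample to (\ref{main}) in these two families.

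\end{enumerate}

\end{document}
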